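\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\def\tr{\operatorname{tr}}
\def\rk{\operatorname{rk}}
\def\dist{\operatorname{dist}}
\def\Sop{S_{\mathrm{op}}}
\def\cL{\mathcal{L}}
\def\eps{\varepsilon}
\def\Eo{E_\omega}

\begin{document}

\title{Entanglement Growth in One-dimensional Random Circuits with Quenched Weak Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A chain of $q$-level quantum systems receives Haar random two-site gates at quenched random rates whose distribution function vanishes like $u^\alpha$ at zero. Nahum, Ruhman and Huse proposed that the von Neumann entropy across a bond is given by a minimum over the weak links of the chain, and derived this rule for $q=\infty$. We prove it for every $q\ge2$ and show that a gate on a weak link contributes its operator entanglement. This leads to the exact limit law of the entropy and, for $\alpha<2$, to a quenched central limit theorem with an explicit centering which depends on the environment.
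\end{abstract}

\section{Introduction}

It was realized about a decade ago that a disordered quantum spin chain may thermalize and yet become entangled very slowly, because rare regions of strong disorder act as weak links. Vosk--Huse--Altman \cite{VHA} and Potter--Vasseur--Parameswaran \cite{PVP} found this effect by renormalization arguments, and Luitz--Laflorencie--Alet \cite{LLA} observed it numerically. Nahum--Ruhman--Huse \cite{NRH} then proposed a precise description. They assume that each weak link has a well defined entanglement rate. They predict that the entropy across a bond $x$ at time $t$ is the minimum, over weak links $z$, of
\[
(\hbox{entanglement rate of }z)\cdot t+(\hbox{entropy density})\cdot|x-z|,
\]
and they deduce a growth exponent and a limit distribution. Their microscopic model is a circuit of Haar random gates applied at random rates. They derive the rule for this model in the limit of infinite local dimension $q$, where the entropy becomes a classical growth process \cite{NRVH}.

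For a fixed $q$, however, the von Neumann entropy obeys no closed equation. One can control the Schmidt rank and the mean purity \cite{NVH,KRPS}, which bound the entropy from above and from below. These bounds assign different values to a gate on a weak link, so they do not give the rule. The general theory at finite $q$ rests on heuristic arguments and expansions in $1/q$ \cite{JHN,ZN}. Exact growth rates are known for dual-unitary circuits \cite{BKP}, where the rank bound is attained. We know of no earlier proof of the rule of \cite{NRH} at any finite $q$, and of no determination of the entanglement rate of a weak link.

Here we settle both questions for the model of \cite{NRH} with any $q\ge2$. The Haar measure may be replaced by any unitary 2-design.

Theorem \ref{T1} proves the rule almost surely, with a power saving in the error. The entanglement rate of a weak link turns out to be its gate rate multiplied by the mean operator entanglement of a gate.

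Theorem \ref{T2} gives the scaling limit of the entropy profile. It confirms the exponent and the distribution predicted in \cite{NRH} and supplies the constant.

Theorem \ref{T3} concerns the fluctuations in a frozen environment. When the disorder is strong enough they are Gaussian, and the minimum over weak links is the correct centering.

Theorem \ref{T4} treats a single weak link in a homogeneous chain.

\smallskip The main step is to show that, just before most gates on a weak link which limits the growth, each of its two sites is almost maximally entangled with its own half of the chain. The gate then multiplies the Schmidt spectrum by its own operator Schmidt spectrum. Only second moments of the gates are needed for this, provided that the purity is weighted by an operator which is updated after every gate on the link. Our arguments do not cover Hamiltonian dynamics or gate distributions other than 2-designs.

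\smallskip The rest of this section introduces the model and collects the known facts which we need. The theorems are stated in Section 2 and proved in Section 3. Three general lemmas and an estimate on the environment are proved in the Appendix.

\subsection{Description of the model.}

Fix an integer $q\ge2$ and attach a copy of $\mathbb{C}^q$ to each site of $\mathbb{Z}$. The \emph{bond} $x$ joins the sites $x$ and $x+1$. An \emph{environment} is a sequence $\omega=(\Gamma_x)_{x\in\mathbb{Z}}$ with $0<\Gamma_x\le1$. Given $\omega$, the bonds carry independent Poisson clocks of rates $\Gamma_x$. Whenever a clock rings, a unitary $U\in U(q^2)$, called a \emph{gate}, is applied to the two sites of its bond. The gates have a common law $\nu$ and are independent of each other and of the clocks.

The chain starts from an arbitrary fixed product state, and $\psi(t)$ is its state at time $t$. We study
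\[
S(x,t)=-\tr\rho\log\rho,
\]
where $\rho$ is the reduced density matrix of $\psi(t)$ on the sites $\le x$.

Almost surely, infinitely many bonds in both directions have not rung by time $t$, so $S(x,t)$ is well defined. For the same reason it is enough to prove our estimates for the finite chain with sites $-N+1,\dots,N$, uniformly in all large $N$. We always do so. In the finite chain we put $\Gamma_{\pm N}=0$ and regard $\pm N$ as bonds with one empty side.

\subsection{Notations and assumptions.}

{\it 1. Probabilities.} The law of the environment is $\mathbb{P}$. For a fixed $\omega$, probability and expectation with respect to the clocks and the gates are denoted by $P_\omega$ and $\Eo$. If $\varphi$ is any vector of the chain, not necessarily of norm one, then $\varphi(\tau)$ is the result of running the circuit on $\varphi$ for time $\tau$.

\smallskip\noindent{\it 2. Schmidt coefficients.} Let $s_1\ge s_2\ge\dots\ge0$ be the Schmidt coefficients of $\varphi$ at the bond $x$, so that $\sum s_i^2=\|\varphi\|^2$. The number of non-zero coefficients is $\rk_x(\varphi)$. We put
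\[
S_x(\varphi)=-\sum s_i^2\log s_i^2,\qquad \pi_x(\varphi)=\sum s_i^4,\qquad h_x(\varphi)=-\log s_1^2,
\]
\[
d_x(\varphi,u)=\Big(\sum\,(s_i-e^{-u/2})_+^2\Big)^{1/2}.
\]
The entropy $S_x$ is used only for unit vectors, and $\pi_x$ is called the purity.

\smallskip\noindent{\it 3. Operator entanglement} \cite{Z}. Every gate has a decomposition
\begin{equation}\label{opS}
U=\sum_{j=1}^{q^2}\sqrt{p_j}\,A_j\otimes B_j,\qquad \tr A_j^*A_k=\tr B_j^*B_k=q\,\delta_{jk},
\end{equation}
where $(p_j)=(p_j(U))$ is a probability vector. We put
\[
\Sop(U)=-\sum_jp_j\log p_j,\qquad \mu=\int\Sop\,d\nu,\qquad \sigma^2=\int\Sop^2\,d\nu.
\]

\smallskip\noindent{\it 4. Main assumptions.} The first of the following conditions is assumed everywhere, and the second everywhere except in Theorem \ref{T4}.
\begin{description}
\item[A1] $\nu$ is a unitary 2-design: for every $X$, the average of $(U\otimes U)X(U\otimes U)^*$ is the same under $\nu$ as under the Haar measure.
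\item[A2] The $\Gamma_x$ are independent and identically distributed, and for some $\alpha,c_0>0$ we have $\mathbb{P}\{\Gamma_0\le u\}\sim c_0u^\alpha$ as $u\downarrow0$.
\end{description}
The parameter $a$ of \cite{NRH} is $\alpha-1$. We put $\beta=\alpha/(\alpha+1)$.

\subsection{Preliminaries: Schmidt coefficients and purity.}

A positive operator $X$ on $\mathcal{K}\otimes\mathbb{C}^q$ and its partial trace $X'$ on $\mathcal{K}$ satisfy
\begin{equation}\label{ptr}
X\le q\,X'\otimes1,\qquad \|X'\|\le q\|X\|,\qquad \tr (X')^2\le q\tr X^2.
\end{equation}
Hence $h_x$ and $\log\pi_x$ change by at most $\log q$ when $x$ changes by one. The same is true of $S_x$ and $\log\rk_x$. A gate on the bond $y$ does not affect the Schmidt coefficients at other bonds. It therefore changes each of these four quantities at $y$ by at most $2\log q$.

By Mirsky's inequality, the ordered sequence of Schmidt coefficients is a 1-Lipschitz function of $\varphi$ with values in $\ell^2$. Thus $d_x(\varphi,u)$ is the distance from $\varphi$ to the set $\{\xi:h_x(\xi)\ge u\}$. Consequently, for any gate $U$ on the bond $x$,
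\begin{equation}\label{dprop}
\begin{aligned}
d_x(U\varphi,u)&\le d_x(\varphi,u+2\log q),\\
d_x(\varphi+\xi,u-\log4)&\le d_x(\varphi,u)+d_x(\xi,u).
\end{aligned}
\end{equation}
The definitions also give, for $\|\varphi\|\le1$,
\begin{equation}\label{dpi}
\pi_x(\varphi)\le e^{-h_x(\varphi)},\qquad d_x(\varphi,u)^2\le e^u\pi_x(\varphi).
\end{equation}

A \emph{reduction} multiplies each term of a Schmidt decomposition at some bond by a number in $[0,1]$. The next lemma is a version of the simultaneous smoothing theorem of Drescher and Fawzi \cite{DF}.

\begin{lemma}\label{smooth}
A reduction does not increase any Schmidt coefficient at any bond. Given $\varphi$ and numbers $u_x$ indexed by a set of bonds, one can obtain from $\varphi$ by reductions a vector $\xi$ such that $h_x(\xi)\ge u_x$ for all these $x$ and $\|\varphi-\xi\|\le\sum_xd_x(\varphi,u_x)$.
\end{lemma}
{\bf Proof.} A reduction at $x$ can be carried out by a contraction acting on either side of $x$. For any bond $z$ it is therefore given by a contraction acting on one side of $z$, and the first claim follows. For the second, visit the given bonds in turn and replace the coefficients $s_i$ at $x$ by $\min(s_i,e^{-u_x/2})$. By the first claim, this step costs at most $d_x(\varphi,u_x)$ and preserves the bounds already obtained. $\Box$

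\smallskip Put $\kappa=q/(q^2+1)$. By {\bf A1}, a random gate on the bond $x$ satisfies
\begin{equation}\label{rec}
\int\pi_x(U\varphi)\,d\nu(U)=\kappa\big(\pi_{x-1}(\varphi)+\pi_{x+1}(\varphi)\big)
\end{equation}
(see \cite{NVH}). Indeed, let $F_x$ exchange two copies of the site $x$. The average of $F_x$ conjugated by $U\otimes U$ is a combination of $1$ and $F_xF_{x+1}$, and taking traces shows that both coefficients equal $\kappa$. Hence $f(x,\tau)=\Eo\pi_x(\varphi(\tau))$ solves
\begin{equation}\label{ode}
\partial_\tau f=\cL f,\qquad \cL f(x)=\Gamma_x\big[\kappa f(x-1)+\kappa f(x+1)-f(x)\big].
\end{equation}
Note that
\begin{equation}\label{harm}
\cL q^{\pm x}=0,\qquad \cL q^{-|x-z|}\le0,\qquad \cL1\le-\Gamma_x/5.
\end{equation}

The off-diagonal entries of $\cL$ are non-negative, so the following \emph{comparison principle} holds for any constant $c$. Suppose that $\partial_\tau f\le(\cL+c)f$ and $\partial_\tau\bar f\ge(\cL+c)\bar f$ on a set of bonds. If $f\le\bar f$ initially, and at all times on the outer boundary of the set, then $f\le\bar f$ on the set. For example, comparison with $\pi_y(\varphi)(q^{x-y}+q^{y-x})$ gives
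\begin{equation}\label{mono}
\Eo\pi_y(\varphi(\tau))\le2\pi_y(\varphi)\quad\hbox{for all $y$ and $\tau$.}
\end{equation}

\section{Main Results}

{\bf Definition.} {\it The weak link profile of the environment $\omega$ is}
\begin{equation}\label{H}
H(x,t)=\min_{z\in\mathbb{Z}}\big\{\mu\Gamma_zt+|x-z|\log q\big\}.
\end{equation}

\begin{theorem}\label{T1}
Let $A>0$ and $\chi>\max(\frac23,1-\frac1\alpha)$. For $\mathbb{P}$-almost every $\omega$, with $P_\omega$-probability 1,
\[
\max_{|x|\le At^\beta}|S(x,t)-H(x,t)|=O(t^{\beta\chi})\quad\hbox{and}\quad\frac{S(0,t)}{H(0,t)}\to1\quad\hbox{as }t\to\infty.
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $\{(y_k,\gamma_k)\}$ be a Poisson process on $\mathbb{R}\times(0,\infty)$ with intensity $c_0\alpha\gamma^{\alpha-1}dy\,d\gamma$. Under the joint law of the environment and the circuit, as $t\to\infty$,
\[
t^{-\beta}S(\lfloor xt^\beta\rfloor,\tau t)\ \Longrightarrow\ \min_k\big\{\mu\gamma_k\tau+|x-y_k|\log q\big\}
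\]
in the sense of locally uniform convergence in $(x,\tau)\in\mathbb{R}\times(0,\infty)$. For each $u>0$, the probability that $S(0,t)>ut^\beta$ tends to
\begin{equation}\label{weibull}
\exp\Big(-\frac{2c_0\,u^{\alpha+1}}{(\alpha+1)\,\mu^\alpha\log q}\Big).
\end{equation}
\end{theorem}
{\it Remarks.} 1. Apply (\ref{rec}) to a vector in which each site of the bond $x$ is maximally entangled with its other neighbour. This gives $\int\sum p_j^2\,d\nu=2/(q^2+1)$, and so by Jensen's inequality
\[
0<\log\frac{q^2+1}2\le\mu\le2\log q.
\]
As $q\to\infty$ we recover the value $2\log q$ per gate used in \cite{NRH}.

\noindent2. For qubits, the uniform law on the Clifford group satisfies {\bf A1}. The values $0$, $\log2$ and $2\log2$ of $\Sop$ have probabilities $\frac1{20}$, $\frac9{20}$ and $\frac12$, so $\mu=\frac{29}{20}\log2$.

\smallskip Let $y(t)$ be the smallest $z$ at which the minimum defining $H(0,t)$ is attained.

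\begin{theorem}\label{T3}
Suppose that $\alpha<2$, and let $\Phi$ be the standard normal distribution function. Then, in $\mathbb{P}$-probability as $t\to\infty$,
\[
\sup_u\left|P_\omega\left\{\frac{S(0,t)-H(0,t)}{\sigma\sqrt{\Gamma_{y(t)}\,t}}\le u\right\}-\Phi(u)\right|\to0.
\]
\end{theorem}
{\it Remark.} The normalization is of order $t^{\beta/2}$. For $\alpha>1$, a correction to (\ref{H}) of order $t^{\beta(1-1/\alpha)}$ is predicted in \cite{NRH}. We therefore expect that a different centering is needed when $\alpha\ge2$, but we do not prove this.

\begin{theorem}\label{T4}
Let $\Gamma_0=\Gamma\le1/(10q^2)$ and $\Gamma_x=1$ for $x\ne0$. There is a constant $C_q$, depending only on $q$, such that for all $t\ge0$
\[
|\Eo S(0,t)-\mu\Gamma t|\le C_q\,\Gamma\log(1/\Gamma)\,(1+\Gamma t).
\]
\end{theorem}

\section{Proofs}

We first fix the scales. For a large time $t$ put
\[
L=t^\beta,\qquad \eps=L/t=L^{-1/\alpha},\qquad \lambda=L^\eta,\qquad J=\{x:|x|\le\lceil\lambda L\rceil\}.
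\]
Here $\eta>0$ is fixed and sufficiently small in terms of $\alpha$. The two end points of $J$ form the set $\partial J$. The links which matter at time $t$ have rates of order $\eps$ and lie at distances of order $L$ from each other.

We write $a\preceq b$ if $a\le\lambda^Cb$ for all large $t$, where $C$ depends only on $\alpha$ and in particular not on $\eta$. A quantity is \emph{negligible} if it is $O(\exp(-\lambda^c))$ for some $c>0$. This property survives taking positive powers and multiplying by powers of $t$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible $P_\omega$-probability. All estimates are uniform in the bonds, times and vectors involved, and in the environments of the following class.

Call a bond $x\in J$ \emph{weak} if $\Gamma_x\le\lambda^3\eps$, and \emph{slow} if $\Gamma_x\le\lambda^2\eps$. The environment is \emph{$t$-regular} if it has these four properties.
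\begin{description}
\item[R1] The weak bonds are at distance greater than $\lambda^{-6\alpha-2}L$ from each other and from $\partial J$.
\item[R2] If $y$ is weak and $0<|x-y|\le\lambda$, then $\Gamma_x\ge\lambda^{-3-3/\alpha}$.
\item[R3] $\sum_{x\in I}\min(1,\eps/\Gamma_x)\le\lambda^2(1+\eps|I|)$ for every interval $I\subset J$.
\item[R4] $H(0,t)\ge L/\lambda$, and $H(x,t)\le\lambda^{1/2}L$ for $|x|\le\lambda^{1/3}L$.
\end{description}

\begin{lemma}\label{env}
The environment is $t$-regular with $\mathbb{P}$-probability $1-O(1/\lambda)$.
\end{lemma}
This is proved in the Appendix. In the next three lemmas the environment is assumed to be $t$-regular. By {\bf R1}, the set $Y$ of slow bonds satisfies $|Y|\preceq1$.

Put $\tau_0=\lambda^{4+3/\alpha}$. A ring of a slow bond is \emph{isolated} if at least $\tau_0$ has elapsed since the previous ring of this bond, or since time 0 if there was none. The waiting times are independent and exponential. Hence, by the Chernoff bounds, for $y\in Y$ and $\tau\le t$ we have w.o.p.
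\begin{equation}\label{rings}
\begin{aligned}
\big|\#\{\hbox{rings of $y$ in }[0,\tau]\}-\Gamma_y\tau\big|&\le\lambda(1+\Gamma_y\tau)^{1/2},\\
\#\{\hbox{non-isolated rings of $y$ in }[0,\tau]\}&\preceq1+\eps^2\tau.
\end{aligned}
\end{equation}

Let $\rho_{\le x}$ and $\rho_{\ge x}$ be the reduced operators of a vector $\varphi$ on the indicated sites. We measure how far each site of the bond $y$ is from being decoupled from the opposite half of the chain by
\[
\delta_y^+(\varphi)=\big\|\rho_{\le y+1}-\rho_{\le y}\otimes\tfrac1q\big\|_1,\qquad
\delta_y^-(\varphi)=\big\|\rho_{\ge y}-\tfrac1q\otimes\rho_{\ge y+1}\big\|_1,
\]
and we put $\delta_y=\delta_y^++\delta_y^-$. On the unit ball, $\delta_y$ is bounded by 4 and is 8-Lipschitz.

\begin{lemma}\label{dec}
Let $y\in Y$, and let $\ell$ be an integer with $\lambda^7\le\ell\le\lambda^{-6\alpha-2}L$. Put
\[
T=\frac{\ell}{\lambda^3\eps},\qquad T_0=\lambda^3(\eps^{-1}+\ell).
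\]
Suppose that $\|\varphi\|\le1$ and $\rk_y(\varphi)\,\pi_{y\pm\ell}(\varphi)\le q^{\ell/4}$ for both signs. Then the sum of $\delta_y(\varphi(\tau-))^{1/4}$ over the isolated rings $\tau\in[T_0,T]$ of $y$ has negligible expectation.
\end{lemma}
Note that $2\tau_0\le T_0\le T/2$, and that w.o.p. the number of rings of $y$ before $T_0$ is $\preceq1+\eps\ell$.

\begin{lemma}\label{upper}
There is $R\preceq L^{1/2}+\eps L$ such that, for $y\in Y$ and $\tau\le t$, the distance from $\psi(\tau)$ to the set $\{\xi:\log\rk_y(\xi)\le\mu\Gamma_y\tau+R\}$ has negligible expectation.
\end{lemma}

For the lower bound we use modified rates. Put $\Gamma_z'=0$ for $z\in\partial J$, and $\Gamma_z'=\min(\Gamma_z,\lambda\eps)$ for the other $z\in J$.

\begin{lemma}\label{lower}
For each $\tau\le t$ there is $R\preceq1+(\eps\tau)^{2/3}+\eps L$ with the following property. If $0<\|\varphi\|\le1$, $x\in J$ and
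\[
g(x)=\min_{z\in J}\big\{h_z(\varphi)+\mu\Gamma_z'\tau+|x-z|\log q\big\},
\]
then $\Eo d_x(\varphi(\tau),g(x)-R)$ is negligible.
\end{lemma}
We postpone the proofs of Lemmas \ref{dec}--\ref{lower} until the theorems have been deduced from them. For a product state the function in Lemma \ref{lower} is
\[
g(x,\tau)=\min_{z\in J}\big\{\mu\Gamma_z'\tau+|x-z|\log q\big\}.
\]

\smallskip\noindent{\bf Proof of Theorem \ref{T1}.} We may assume that $\chi<1$. Let $t$ run through the powers of 2. By Lemma \ref{env} and the Borel--Cantelli lemma, almost every $\omega$ is $t$-regular for all large $t$. Let $\tau\in[t/2,t]$ be an integer and let $|x|\le\lambda^{1/3}L$. Let $R\preceq L^{2/3}+\eps L$ bound the errors in Lemmas \ref{upper} and \ref{lower}.

The terms of $g(x,\tau)$ with $\Gamma_z'\ne\Gamma_z$ are at least a constant times $\lambda L$. By {\bf R4}, therefore, $g(x,\tau)\ge H(x,\tau)$. Put $u=H(x,\tau)-R$. By Lemma \ref{lower}, w.o.p. $d=d_x(\psi(\tau),u)$ is negligible. The squared Schmidt coefficients which exceed $4e^{-u}$ have sum at most $4d^2$. Hence w.o.p.
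\[
S(x,\tau)\ge(1-4d^2)(u-\log4)_+\ge H(x,\tau)-R-2.
\]

Next let $y$ attain the minimum in $H(x,\tau)$. By {\bf R4} it is a slow bond. By Lemma \ref{upper}, w.o.p. the squared Schmidt coefficients at $y$ other than the $\lfloor\exp(\mu\Gamma_y\tau+R)\rfloor$ largest have a negligible sum $w$. Also $\log\rk_y\psi(\tau)\preceq L$ w.o.p., by (\ref{rings}). Splitting the spectrum into these two groups, we get
\[
S(y,\tau)\le\mu\Gamma_y\tau+R+w\log\rk_y\psi(\tau)+\log2.
\]
Since $S(x,\tau)\le S(y,\tau)+|x-y|\log q$, it follows that w.o.p. $S(x,\tau)\le H(x,\tau)+R+1$.

W.o.p. these bounds hold for all such $x$ and $\tau$ at once, and no bond of $J$ rings more than $\lambda$ times between consecutive integer times up to $t$. Thus w.o.p.
\[
|S(x,\tau)-H(x,\tau)|\preceq L^{2/3}+L^{1-1/\alpha}
\]
for all $|x|\le\lambda^{1/3}L$ and all real $\tau\in[t/2,t]$. Moreover $H(0,\tau)\ge H(0,t)/2\ge L/(2\lambda)$. Choosing $\eta$ small and applying the Borel--Cantelli lemma under $P_\omega$ gives both assertions. $\Box$

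\smallskip\noindent{\bf Proof of Theorem \ref{T2}.} By Theorem \ref{T1} we may replace $S$ by $H$. We have
\[
L^{-1}H(\lfloor xL\rfloor,\tau t)=\min_z\Big\{\mu\frac{\Gamma_z}{\eps}\tau+\frac{|\lfloor xL\rfloor-z|}{L}\log q\Big\}.
\]
By {\bf A2}, $L\,\mathbb{P}\{\Gamma_0\le\gamma\eps\}\to c_0\gamma^\alpha$. Hence the points $(z/L,\Gamma_z/\eps)$ converge in law on $\mathbb{R}\times[0,\infty)$ to the Poisson process of the theorem. By Skorokhod's theorem we may suppose that the convergence is almost sure. When $(x,\tau)$ ranges over a compact subset of $\mathbb{R}\times(0,\infty)$, any one point of the process bounds the minimum from above. So only the finitely many points in a bounded region take part in the minimum, and uniform convergence follows.

The limit at $(0,1)$ exceeds $u$ exactly when the set $\{\mu\gamma+|y|\log q\le u\}$ contains no point. This set has intensity $c_0\mu^{-\alpha}\int(u-|y|\log q)_+^\alpha\,dy$, which gives (\ref{weibull}). $\Box$

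\smallskip\noindent{\bf Proof of Theorem \ref{T3}.} Write $y=y(t)$ and $H=H(0,t)$. In the Poisson limit of the previous proof, the minimum at $(0,1)$ is attained at a single point, this point has $\gamma>0$, and the next value is strictly larger. Since $\lambda\to\infty$, with $\mathbb{P}$-probability tending to one the environment is $t$-regular and
\begin{equation}\label{gap}
\Gamma_y\ge\eps/\lambda,\qquad \mu\Gamma_z't+|z|\log q\ge H+L/\lambda\quad\hbox{for }z\in J\setminus\{y\}.
\end{equation}
Here we used {\bf R4} for those $z$ with $\Gamma_z'\ne\Gamma_z$. Fix such an environment. By {\bf R4}, $y\in Y$ and $\Gamma_y'=\Gamma_y\le\lambda\eps/2$.

Let $V(\tau)$ be the sum of $\Sop(U)$ over the gates applied to $y$ up to time $\tau$. We shall show that w.o.p.
\begin{equation}\label{strong}
\big|S(0,t)-V(t)-|y|\log q\big|\preceq L^{4/9}+\eps L.
\end{equation}
This implies the theorem. Indeed, $V(t)$ is a compound Poisson variable with bounded jumps, mean $\mu\Gamma_yt$ and variance $\sigma^2\Gamma_yt\ge\sigma^2L/\lambda$, so it is asymptotically normal. Since $\alpha<2$, the error in (\ref{strong}) is $o(\sqrt{L/\lambda})$ when $\eta$ is small.

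Let $R$, with $L^{2/3}\le R\preceq L^{2/3}$, bound the errors in Lemmas \ref{upper} and \ref{lower} for all $\tau\le t$. We prove (\ref{strong}) in three parts.

\smallskip\noindent{\it Part 1: the entropy at $y$.} Put $\ell=\lceil\lambda R\rceil$. We claim that $g(y\pm\ell,\tau)\ge\mu\Gamma_y\tau$ for $\tau\le t$. Only the terms with $\Gamma_z'<\Gamma_y$ need to be checked, and for them (\ref{gap}) gives
\[
\mu(\Gamma_y-\Gamma_z')\tau\le\mu(\Gamma_y-\Gamma_z')t\le|z-y|\log q-L/\lambda\le|z-(y\pm\ell)|\log q.
\]
Keep only the $\lfloor\exp(\mu\Gamma_y\tau+R)\rfloor$ largest Schmidt terms of $\psi(\tau)$ at $y$. Then apply Lemma \ref{smooth} at the bonds $y\pm\ell$ with the level $\mu\Gamma_y\tau-R$. By Lemmas \ref{upper} and \ref{lower}, the resulting vector $\varphi$ has negligible $\Eo\|\psi(\tau)-\varphi\|$. By (\ref{dpi}),
\[
\rk_y(\varphi)\,\pi_{y\pm\ell}(\varphi)\le e^{2R}\le q^{\ell/4}.
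\]

We may therefore apply Lemma \ref{dec} starting from each of the times $0,T/2,T,\dots$ not exceeding $t$. The translates of $[T_0,T]$ by these times cover $[T_0,t]$. As $\delta_y$ is Lipschitz, the sum of $\delta_y(\psi(\tau-))^{1/4}$ over the isolated rings in $[T_0,t]$ has negligible expectation. By Lemma \ref{tensor}(ii) of the Appendix, w.o.p. these rings together change $S(y,\cdot)-V(\cdot)$ by at most 1. Each remaining ring changes it by at most $4\log q$. By (\ref{rings}), w.o.p.
\begin{equation}\label{aty}
\sup_{\tau\le t}|S(y,\tau)-V(\tau)|\preceq1+\eps L.
\end{equation}
Since $S(0,t)\le S(y,t)+|y|\log q$, this proves the upper bound on $S(0,t)$ in (\ref{strong}).

\smallskip\noindent{\it Part 2: the other bonds do not compete.} Put $t_2=\lambda^{6\alpha+4}R/\eps$ and $t_1=t-t_2$. We claim that
\begin{equation}\label{compete}
g(z,t_1)+\mu\Gamma_z't_2+|z|\log q\ge H+3R\quad\hbox{for }z\in J\setminus\{y\}.
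\end{equation}
If the minimum in $g(z,t_1)$ is attained at a bond other than $y$, then by (\ref{gap}) the left side is at least $H+L/\lambda-\mu\lambda\eps t_2$, which is enough.

If it is attained at $y$, the left side is at least $H+\mu(\Gamma_z'-\Gamma_y)t_2$. In this case also $\mu(\Gamma_z'-\Gamma_y)t_1\ge|z-y|\log q$, so $z\notin\partial J$. If $z$ is slow, {\bf R1} gives $\mu(\Gamma_z'-\Gamma_y)\ge\lambda^{-6\alpha-2}\eps\log q$. If it is not, then $\Gamma_z'-\Gamma_y\ge\lambda\eps/2$. In both cases (\ref{compete}) follows from the choice of $t_2$.

\smallskip\noindent{\it Part 3: passing from $y$ to $0$.} Put $k_1=\lfloor\mu\Gamma_yt_1+2R\rfloor$. For $0\le k\le k_1$ let $\psi_k$ be the sum of the Schmidt terms of $\psi(t_1)$ at $y$ with $-\log s_i^2\in[k,k+1)$. By Lemma \ref{upper}, w.o.p. $\psi(t_1)-\sum_k\psi_k$ has negligible norm.

Each $\psi_k$ is a reduction of $\psi(t_1)$. By Lemmas \ref{smooth} and \ref{lower}, w.o.p. it is at negligible distance from a vector $\varphi_k$ with
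\[
h_y(\varphi_k)\ge k,\qquad h_z(\varphi_k)\ge g(z,t_1)-R\quad(z\in J).
\]
Put $b=\mu\Gamma_yt_2+|y|\log q$, so that $k+b\le H+2R$. Apply Lemma \ref{lower} to $\varphi_k$ on the time interval $[t_1,t]$, with $x=0$. By (\ref{compete}), the minimum in that lemma is at least $k+b$. The error is now some $R'\preceq L^{4/9}+\eps L$, because $\eps t_2\preceq L^{2/3}$.

Let $\xi_k$ be the result of evolving $\psi_k+\dots+\psi_{k_1}$ from $t_1$ to $t$. We have shown that w.o.p. each $\xi_k$ is at negligible distance from a vector whose largest Schmidt coefficient at the bond 0 is at most
\[
\sum_{i\ge k}e^{-(i+b-R')/2}\le3e^{-(k+b-R')/2}.
\]
Put $b'=b-R'-\lambda$. Let $\Pi$ project onto the left Schmidt vectors of $\psi(t)$ at 0 with $-\log s_i^2<k+b'$. Its rank is at most $e^{k+b'}$, so $\|\Pi\xi_k\|$ is negligible. Since $\langle\psi(t),\xi_k\rangle=\|\xi_k\|^2$, we have $\|\xi_k\|^2\le\|(1-\Pi)\psi(t)\|\,\|\xi_k\|+\|\Pi\xi_k\|$. Therefore
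\begin{equation}\label{tails}
\|(1-\Pi)\psi(t)\|^2\ge\|\xi_k\|^2-2\|\Pi\xi_k\|.
\end{equation}

For a fixed realization of the circuit, let $X$ take the value $-\log s_i^2$ with probability $s_i^2$, where $s_i$ are the coefficients of $\psi(t_1)$ at $y$. Define $X'$ in the same way from $\psi(t)$ at 0. Their means are $S(y,t_1)$ and $S(0,t)$. By (\ref{tails}), w.o.p. we have
\[
\mathrm{Prob}\{X'\ge k+b'\}\ge\mathrm{Prob}\{X\ge k\}-w
\]
for $0\le k\le k_1$, with $w$ negligible. This extends to $k<0$ by monotonicity, and to $k>k_1$ because $\mathrm{Prob}\{X\ge k_1+1\}$ is negligible.

Now $\mathrm{Prob}\{X\ge u\}\le e^{-u}\rk_y\psi(t_1)$, and $\log\rk_y\psi(t_1)\preceq L$ w.o.p. So only a range of polynomial length matters when we integrate the tails. We obtain w.o.p.
\[
S(0,t)\ge S(y,t_1)+b'-2.
\]
Finally, $|V(t)-V(t_1)-\mu\Gamma_yt_2|\preceq L^{1/3}$ w.o.p. by Bernstein's inequality. Together with (\ref{aty}) this completes the proof of (\ref{strong}). $\Box$

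\smallskip\noindent{\bf Proof of Theorem \ref{T4}.} Apply Lemma \ref{weight} of the Appendix to the initial product state, with $y=0$. Here $c=2q^2\Gamma\le1/5$ and $f_j(0)\le4$. By (\ref{harm}) and comparison,
\[
f_j(\tau)\le4+4e^{c\tau}q^{j-N}\qquad(0\le j\le N).
\]
In this proof define isolated rings with $\tau_0=40\log(1/\Gamma)$. By Lemma \ref{weight}(iii) and its mirror image, the conditional expectation of $(\delta_0^\pm)^2$ just before an isolated ring in $[0,t]$ is at most $4q\Gamma^8+o(1)$ as $N\to\infty$. By Lemma \ref{tensor}(ii), such a ring changes the entropy by $\Sop(U)$ up to an error of mean absolute value $O(\Gamma)$.

Any other ring gives an error of at most $4\log q$, and the expected number of these rings is at most $\Gamma\tau_0(1+\Gamma t)$. The sum of $\Sop(U)$ over all rings has mean $\mu\Gamma t$, and the theorem follows. $\Box$

\smallskip\noindent{\bf Proof of Lemma \ref{dec}.} By symmetry it is enough to treat $\delta_y^+$, and we may assume that $\varphi\ne0$. Let $f_j$ and $c=2q^2\Gamma_y$ be as in Lemma \ref{weight}. Then $f_\ell(0)\le4q^{\ell/4}$. Comparison with $e^{c\tau}\big(2+f_\ell(0)(q^{j-\ell}+q^{\ell-j})\big)$ on $j\ge1$ gives
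\begin{equation}\label{far}
f_\ell(\tau)\le10\,q^{\ell/4}e^{c\tau}.
\end{equation}

By {\bf R1}, the bonds of $F=\{y+1,\dots,y+\ell-1\}$ have rates greater than $\lambda^3\eps$. Let $w_z$ be the functions given by Lemma \ref{cone} for this $F$ and $\theta=\lambda^3\eps/15$. By {\bf R3}, the sum $\Lambda$ in that lemma is at most $T_0/\lambda$. Also $c\le\theta/2$. Each of the three terms of
\[
2+10\,e^{c\tau}q^{j-3\ell/4}+2e^{(c-\theta)\tau}q^\ell w_{y+\ell}(y+j)
\]
satisfies $\partial_\tau\bar f\ge(\cL+c)\bar f$ for $0<j<\ell$. The first term dominates $f$ at $j=0$, the second does so at $j=\ell$ by (\ref{far}), and the third does so at $\tau=0$, since $f_j\le2q^j$. For $\tau\le T$ we have $e^{c\tau}\le q^{\ell/4}$, and therefore
\[
f_j(\tau)\le2+q^j\big(10\,q^{-\ell/2}+2e^{3\theta\Lambda-\theta\tau/2}\big)\qquad(0\le j\le\ell).
\]
The bracket is negligible when $\tau\ge T_0/2$. For $j>\ell$ we use $f_j\le q^{j-\ell}f_\ell$. Thus $f_j(\tau)\le2+bq^j$ for all $j\ge0$ and $\tau\in[T_0/2,T]$, with $b$ negligible.

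Let $\tau\in[T_0,T]$. By {\bf R2} we may apply Lemma \ref{weight}(iii) on $[\tau-\tau_0,\tau]$ with $n=\lfloor\lambda\rfloor$ and $\gamma=\lambda/\tau_0$. It shows that $\delta_y^+(\varphi(\tau-))^2$ has negligible expectation given that $y$ does not ring in $(\tau-\tau_0,\tau)$. By Jensen's inequality the same holds for the power $1/4$. The expected sum over the isolated rings is at most $\Gamma_y$ times the integral of this conditional expectation over $[T_0,T]$. $\Box$

\smallskip\noindent{\bf Proof of Lemma \ref{upper}.} Choose $U$ with law $\nu$, then an index $j$ with probability $p_j(U)$, and put $I=-\log p_j(U)$. This variable has mean $\mu$, and $\mathrm{Prob}\{I>u\}\le q^2e^{-u}$. By Bernstein's inequality, for independent copies $I_k$ and uniformly in $n$,
\begin{equation}\label{aep}
\mathrm{Prob}\big\{|I_1+\dots+I_n-\mu n|>\lambda\sqrt n\,\big\}\quad\hbox{is negligible.}
\end{equation}

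Call a ring of $y$ \emph{screened} if both bonds $y\pm1$ have rung since the previous ring of $y$, or since time 0 if there was none. By {\bf R2}, w.o.p. all isolated rings up to time $t$ are screened. Condition on all the clocks. Let $U_1,\dots,U_n$ be the gates at the screened rings in $[0,\tau]$, and let $n'$ be the number of the other rings of $y$ in $[0,\tau]$. Expanding $U_1,\dots,U_n$ by (\ref{opS}), we get
\[
\psi(\tau)=\sum_{\mathbf{j}}\psi_{\mathbf{j}},\qquad \mathbf{j}=(j_1,\dots,j_n),\qquad \rk_y(\psi_{\mathbf{j}})\le q^{2n'}.
\]

Average $|\psi_{\mathbf{j}}\rangle\langle\psi_{\mathbf{j}'}|$ over the gates on the bonds other than $y$. By {\bf A1}, each averaged gate traces out its two sites and replaces them by $1/q^2$. Just before a screened ring, the averaged operator therefore has the form $X\otimes1/q^2$, where the second factor acts on the sites $y$ and $y+1$. By (\ref{opS}), the $k$-th screened ring multiplies the trace by $p_{j_k}(U_k)$ if $j_k=j_k'$, and by zero otherwise. All other steps preserve the trace. So the average of $\langle\psi_{\mathbf{j}'},\psi_{\mathbf{j}}\rangle$ is zero for $\mathbf{j}\ne\mathbf{j}'$, and equals $p_{\mathbf{j}}=\prod_kp_{j_k}(U_k)$ for $\mathbf{j}=\mathbf{j}'$.

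Let $\xi$ be the sum of those $\psi_{\mathbf{j}}$ for which $-\log p_{\mathbf{j}}\le\mu n+\lambda\sqrt n$. By the orthogonality just proved and (\ref{aep}), $\Eo\|\psi(\tau)-\xi\|^2$ is negligible. Moreover
\[
\log\rk_y(\xi)\le\mu n+\lambda\sqrt n+2n'\log q.
\]
By (\ref{rings}), w.o.p. this is at most $\mu\Gamma_y\tau+R$ with $R\preceq L^{1/2}+\eps L$. $\Box$

\smallskip\noindent{\bf Proof of Lemma \ref{lower}.} Put $n=(\eps\tau)^{2/3}+\lambda^5(1+\eps L)$. We have to find $R\preceq n$. If $\eps\tau<n$, then $g(x)\le h_x(\varphi)+\mu\lambda n$, while (\ref{dpi}) and (\ref{mono}) give
\[
\Eo d_x(\varphi(\tau),h_x(\varphi)-\lambda)^2\le2e^{-\lambda}.
\]
So assume that $\eps\tau\ge n$. Divide $[0,\tau]$ into $K=\lfloor\eps\tau/n\rfloor$ steps of equal length $\Delta$, so that $n\le\eps\Delta\le2n$. Put
\[
\ell=\lceil\lambda^3\eps\Delta\rceil,\qquad m=\mu\lambda\eps\Delta.
\]
For small $\eta$ this $\ell$ is admissible in Lemma \ref{dec}, and $\Delta\le T$.

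\smallskip\noindent{\it Part 1: the induction scheme.} Let $\dist(x,z)$ be the number of unit intervals between $x$ and $z$ which lie in none of the intervals $[y-\ell,y+\ell]$, $y\in Y$. For $x\in J$ define
\[
G_0(x)=\min_{z\in J}\{h_z(\varphi)+\dist(x,z)\log q\},
\]
\[
G_k(x)=\min_{z\in J}\{G_0(z)+\mu\Gamma_z'k\Delta+\dist(x,z)\log q\}.
\]
The second formula also holds for $k=0$. These functions satisfy
\begin{equation}\label{G}
\begin{aligned}
&|G_k(x)-G_k(z)|\le\dist(x,z)\log q\le|x-z|\log q,\\
&0\le G_{k+1}(x)-G_k(x)\le\mu\Gamma_x'\Delta\le m,\\
&G_K(x)\ge g(x)-4\ell|Y|\log q.
\end{aligned}
\end{equation}
For the second line, take $z=x$ when $k=0$ and use the concavity of $G_k(x)$ in $k$. For the third, use $\dist(x,z)\ge|x-z|-2\ell|Y|$ and the Lipschitz property of $h_z(\varphi)$.

We shall find a number $r$ with $\lambda\le r\preceq\sqrt n+\eps n$, and vectors $\varphi_k$ of norm at most one which depend only on the circuit up to time $k\Delta$. They will satisfy
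\begin{equation}\label{ind}
h_x(\varphi_k)\ge u_k(x):=
\begin{cases}
G_k(x)-kr, & x\in Y\cup\partial J,\\
G_k(x)-kr-m, & x\in J\setminus(Y\cup\partial J).
\end{cases}
\end{equation}
We start with $\varphi_0=\varphi$. Write $\varphi_k(\Delta)$ for the evolution of $\varphi_k$ through the next step. In Parts 2 and 3 we show that (\ref{ind}) implies, conditionally on the past, that
\begin{equation}\label{step}
\Eo d_x(\varphi_k(\Delta),u_{k+1}(x))\quad\hbox{is negligible for all }x\in J.
\end{equation}
Lemma \ref{smooth} then provides $\varphi_{k+1}$, with $\Eo\|\varphi_{k+1}-\varphi_k(\Delta)\|$ negligible. The evolution is unitary, so these errors add up and $\Eo\|\varphi(\tau)-\varphi_K\|$ is negligible. The lemma follows, because
\[
Kr+m+4\ell|Y|\log q\preceq\eps\tau/\sqrt n+\eps^2\tau+n\preceq n.
\]
From now on $k$ is fixed and $v(x)=G_k(x)-kr$.

\smallskip\noindent{\it Part 2: bonds which are not slow.} Apply Lemma \ref{cone} with $F=J\setminus(Y\cup\partial J)$ and $\theta=\lambda^2\eps/15$. By {\bf R3} and the choice of $n$ we have $\Delta\ge6\Lambda$. We claim that, for $x\in J$ and $s\ge0$,
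\[
\Eo\pi_x(\varphi_k(s))\le2\sum_{y\in Y\cup\partial J}\pi_y(\varphi_k)\,q^{-|x-y|}+e^{-\theta s}\sum_{z\in J}\pi_z(\varphi_k)\,w_z(x).
\]
This is true at $s=0$, and it is true on $Y\cup\partial J$ by (\ref{mono}). It follows on $F$ by comparison. Now take $s=\Delta$ and use (\ref{dpi}), (\ref{ind}) and the first line of (\ref{G}). We get
\[
\Eo\pi_x(\varphi_k(\Delta))\le|J|\big(2+e^{m-\theta\Delta/2}\big)e^{-v(x)}\le3|J|e^{-v(x)}.
\]
By (\ref{dpi}), $\Eo d_x(\varphi_k(\Delta),v(x)-\lambda)$ is negligible. The second line of (\ref{G}) shows that $v(x)-\lambda\ge u_{k+1}(x)$ on $F$, and also on $\partial J$, where $\Gamma_x'=0$. This proves (\ref{step}) for $x\notin Y$.

\smallskip\noindent{\it Part 3: slow bonds.} Let $y\in Y$ and $M=\frac\ell8\log q$. Write $\varphi_k=\varphi'+\varphi''$, where $\varphi'$ consists of the Schmidt terms at $y$ with $s_i^2\ge e^{-v(y)-M}$.

We have $h_y(\varphi'')\ge v(y)+M$. W.o.p. the bond $y$ rings at most $2\lambda^2\eps\Delta\le2\ell/\lambda$ times during the step, and each ring lowers $h_y$ by at most $2\log q$. Hence w.o.p.
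\begin{equation}\label{easy}
h_y(\varphi''(\Delta))\ge v(y)+m.
\end{equation}

The vector $\varphi'$ has $\rk_y(\varphi')\le e^{v(y)+M}$. It is a reduction of $\varphi_k$, and $v(y\pm\ell)=v(y)$ by (\ref{G}). So $\pi_{y\pm\ell}(\varphi')\le e^{m-v(y)}$. Since $e^{M+m}\le q^{\ell/4}$, Lemma \ref{dec} applies to $\varphi'$.

Measure time from the beginning of the step. Call a ring of $y$ \emph{good} if it is isolated and lies in $[T_0,\Delta]$. Let $n_1$ be the number of good rings and $n_2$ the number of the other rings in $[0,\Delta]$. By (\ref{rings}), w.o.p.
\begin{equation}\label{counts}
n_2\preceq1+\eps n,\qquad |n_1+n_2-\Gamma_y\Delta|\preceq\sqrt n.
\end{equation}
Lemma \ref{tensor}(i) shows that, for a gate $U$ on $y$ and $\|\xi\|\le1$,
\[
d_y(U\xi,u)\le\Big(\sum_jp_j\,d_y(\xi,u+\log p_j)^2\Big)^{1/2}+4\sqrt{\delta_y(\xi)}.
\]
Use this at the good rings and (\ref{dprop}) at the others, and iterate with the help of Minkowski's inequality. Initially $d_y(\varphi',u)$ vanishes for $u\le v(y)$ and never exceeds one. The result is
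\[
d_y(\varphi'(\Delta),v(y)+u)\le\mathrm{Prob}\{I_1+\dots+I_{n_1}<u+2n_2\log q\}^{1/2}+4\sum_{s\ \mathrm{good}}\sqrt{\delta_y(\varphi'(s-))}.
\]
Here the circuit is fixed, the $I_i$ are independent, and $I_i$ takes the value $-\log p_j(U_i)$ with probability $p_j(U_i)$, where $U_i$ is the $i$-th good gate.

The last sum has negligible expectation by Lemma \ref{dec}. Whether a ring is good depends only on the clock of $y$. After averaging over the gates, the $I_i$ are therefore the variables in (\ref{aep}). By (\ref{aep}), (\ref{counts}) and Jensen's inequality, there is $r'$ with $0\le r'\preceq\sqrt n+\eps n$ such that
\[
\Eo d_y\big(\varphi'(\Delta),v(y)+\mu\Gamma_y\Delta-r'\big)\quad\hbox{is negligible.}
\]
Combine this with (\ref{easy}) by means of (\ref{dprop}). As $\mu\Gamma_y'\Delta\le\min(\mu\Gamma_y\Delta,m)$, the expectation of $d_y(\varphi_k(\Delta),u)$ is negligible at the level $u=v(y)+\mu\Gamma_y'\Delta-r'-\log4$. By (\ref{G}), this level is at least $u_{k+1}(y)$ if we take $r=r'+\lambda$. This proves (\ref{step}). $\Box$

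\section{Appendix}

\subsection{Decaying supersolutions.}

To the right of $z$, conjugation by $q^{-|x-z|}$ turns $\cL$ into the generator of a random walk with a drift towards $z$. The correction below is built from one-step terms, like the mean hitting time of a one-dimensional walk in a random environment \cite{So}.

\begin{lemma}\label{cone}
Let $\theta>0$, let $F$ be a finite set of bonds with $\Gamma_x\ge15\theta$ on $F$, and put $\Lambda=\sum_{x\in F}\Gamma_x^{-1}$. For each $z$ there is a function $w_z$ such that $\cL w_z\le-\theta w_z$ on $F$ and
\[
q^{-|x-z|}\le w_z(x)\le e^{3\theta\Lambda}q^{-|x-z|}\quad\hbox{for all }x.
\]
\end{lemma}
{\bf Proof.} Put $b_x=\theta/\Gamma_x$ on $F$ and $b_x=0$ elsewhere. Let $w_z(z)=1$, and for $x>z$ let
\[
a_x=2\sum_{i\ge0}3^{-i}b_{x+i},\qquad w_z(x)=q^{z-x}\exp(a_{z+1}+\dots+a_x).
\]
For $x<z$ use the mirror image of this definition. We have $0\le a_x\le1/5$ and $\sum_{x>z}a_x\le3\theta\Lambda$, which gives the bounds on $w_z$.

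On $[0,1/5]$ we have $e^{-a}\le1-0.9a$ and $e^a\le1+1.2a$. The numbers $\kappa q\ge4/5$ and $\kappa/q\le1/5$ add up to one. So for $x>z$
\[
\kappa\,\frac{w_z(x-1)+w_z(x+1)}{w_z(x)}=\kappa q\,e^{-a_x}+\frac\kappa q\,e^{a_{x+1}}\le1-0.72\Big(a_x-\frac{a_{x+1}}3\Big)\le1-b_x.
\]
The case $x<z$ is symmetric. At $x=z$ the left side is at most $2e^{1/5}/5<1-b_z$. $\Box$

\subsection{Weighted purities.}

The bound on a trace norm by a weighted Hilbert--Schmidt norm used below is the standard tool of one-shot decoupling \cite{R,DBWR}. What we add is a weight which follows the dynamics.

\begin{lemma}\label{weight}
Fix a bond $y$ and a vector with $0<\|\varphi\|\le1$, and put $c=2q^2\Gamma_y$. There are positive functions $f_j(\tau)$, $0\le j\le N-y$, with the following properties.

\noindent(i) $f_0\le2$, $\ q^{-1}\le f_{j+1}/f_j\le q$, and $f_j(0)\le4\rk_y(\varphi)\,\pi_{y+j}(\varphi)$.

\noindent(ii) $\partial_\tau f\le(\cL+c)f$ for $j\ge1$, where $j$ is identified with the bond $y+j$.

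\noindent(iii) Let $a,b\ge0$ and $1\le n\le N-y$. Suppose that $f_j(\tau)\le a+bq^j$ for all $j$, and that $\Gamma_{y+j}\ge\gamma$ for $0<j<n$. Then
\[
\Eo\big[\delta_y^+(\varphi(\tau+s))^2\,\big|\,y\hbox{ does not ring in }(\tau,\tau+s]\big]\le q\big(ae^{-\gamma s/5}+aq^{1-n}+bq\big).
\]
\end{lemma}
{\bf Proof.} Let $\rho_j$ be the reduced operator of the current vector on the sites $\le y+j$. For a positive invertible operator $Z$ on the sites $\le y$ put
\[
Q_j(Z)=\tr\big(\rho_jZ^{-1/2}\rho_jZ^{-1/2}\big).
\]
This is the purity at $y+j$ of the current vector multiplied by $Z^{-1/4}$. In particular $q^{-1}\le Q_{j+1}/Q_j\le q$. As a function of $Z$ it is homogeneous of degree $-1$. It is also decreasing, because $Z\mapsto Z^{-1/2}$ reverses the operator order.

We define a process $Z=Z(\tau)$ with $\tr Z\le1$. At time 0, and immediately after each ring of $y$, we set $Z=(Z'+\rho_0)/2$ with the following $Z'$.
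\begin{itemize}
\item At time 0, $Z'$ is the average of the maximally mixed state of the sites $\le y$ and the maximally mixed state on the support of $\rho_0$.
\item At a ring of $y$, $Z'$ is obtained from the previous $Z$ by tracing out the site $y$ and replacing it by $1/q$.
\end{itemize}
A gate to the left of the bond $y$ conjugates $Z$, and a gate to the right leaves it unchanged. Write $Q_j=Q_j(Z(\tau))$ and $f_j(\tau)=\Eo Q_j$.

At all times $2Z-\rho_0$ is positive definite, so $Q_0\le2\tr\rho_0\le2$. At time 0 we have $Q_j\le2Q_j(Z')\le4\rk_y(\varphi)\pi_{y+j}(\varphi)$. This proves (i).

Gates to the left of $y$ change none of the $Q_j$. A gate on $y+j$ with $j\ge1$ commutes with $Z$. It changes only $Q_j$, whose new mean is $\kappa(Q_{j-1}+Q_{j+1})$ by (\ref{rec}). At a ring of $y$, (\ref{ptr}) gives $Z\le q^2Z'$, so $Q_j(Z')\le q^2Q_j(Z)$ before the gate is applied. The gate commutes with $Z'$, so it does not change $Q_j(Z')$ for $j\ge1$. The new $Z$ is at least $Z'/2$. Thus the ring multiplies $Q_j$, $j\ge1$, by at most $2q^2$. This proves (ii).

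For (iii), let $X=\rho_1-\rho_0\otimes1/q$. By H\"older's inequality for Schatten norms,
\[
(\delta_y^+)^2=\|X\|_1^2\le\tr(Z\otimes1)\,\|Z^{-1/4}XZ^{-1/4}\|_2^2\le q\,(Q_1-Q_0/q).
\]
Let $e_j(s)$ be the expectation of $Q_j-q^{-j}Q_0$ at time $\tau+s$, given that $y$ does not ring in $(\tau,\tau+s]$. On this event $Q_0$ stays constant. By (\ref{harm}) we then have $\partial_se=\cL e$ for $j\ge1$, with $e_0=0$ and $e_j(0)\le a+bq^j$. A first comparison gives $e_j(s)\le a+bq^j$ for all $j$ and $s$. A second one, on $0<j<n$, gives
\[
e_j(s)\le ae^{-\gamma s/5}+aq^{j-n}+bq^j\qquad(0\le j\le n).
\]
Taking $j=1$ finishes the proof. $\Box$

\subsection{A gate between decoupled sites.}

The passage from decoupling to maximal entanglement by Uhlmann's theorem is familiar from quantum coding theory \cite{HHWY}. We use it on both sides of a bond.

\begin{lemma}\label{tensor}
Let $\|\varphi\|\le1$ and $\delta=\delta_y(\varphi)$. Let $s_i$ be the Schmidt coefficients of $\varphi$ at $y$, and let $U$ be a gate on $y$.

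\noindent(i) The Schmidt coefficients of $U\varphi$ at $y$ are within $\ell^2$-distance $4\sqrt\delta$ of the decreasing rearrangement of the numbers $s_i\sqrt{p_j(U)}$.

\noindent(ii) If $\|\varphi\|=1$, then $|S_y(U\varphi)-S_y(\varphi)-\Sop(U)|\le C_q\delta^{1/4}$, where $C_q$ depends only on $q$.
\end{lemma}
{\bf Proof.} Uhlmann's theorem and the Powers--St{\o}rmer inequality (see \cite{W}) give the following fact. Any purification of a positive operator $\rho$ is mapped, by an isometry of the purifying space, to within $\|\rho-\rho'\|_1^{1/2}$ of any given purification of $\rho'$ on a sufficiently large space.

Denote the sites $y$ and $y+1$ by $a$ and $b$. The operator $\rho_{\le y}\otimes1/q$ has a purification in which $b$ forms a maximally entangled unit vector $\Omega_{bb'}$ with an auxiliary copy $b'$ of $\mathbb{C}^q$. So, after an isometry acting on the sites $>y+1$, the vector $\varphi$ is within $\sqrt\delta$ of the range of the projection onto $\Omega_{bb'}$. In the same way, after an isometry acting on the sites $<y$, it is within $\sqrt\delta$ of the range of the projection onto a vector $\Omega_{a'a}$. These isometries commute with $U$ and preserve the Schmidt coefficients at $y$, so we suppress them. The two projections commute, and hence
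\[
\|\varphi-\xi\|\le2\sqrt\delta\quad\hbox{for some}\quad\xi=\zeta\otimes\Omega_{a'a}\otimes\Omega_{bb'}.
\]

The Schmidt coefficients of $\xi$ at $y$ are those of $\zeta$. By (\ref{opS}), the vector $U(\Omega_{a'a}\otimes\Omega_{bb'})$ has Schmidt coefficients $\sqrt{p_j}$. Thus (i) holds for $\xi$ without error, and Mirsky's inequality, used twice, gives (i) for $\varphi$.

In (ii) we may assume that $\delta$ is small. The unit vector $\xi/\|\xi\|$ is within $4\sqrt\delta$ of $\varphi$, and $U$ raises its entropy by exactly $\Sop(U)$. For any unit vector, the change of $S_y$ under $U$ equals the change of the conditional entropy of $a$ given everything to its left. By the Alicki--Fannes inequality \cite{AF}, two states at small trace distance $\epsilon$ have conditional entropies which differ by $O(\epsilon\log(q/\epsilon))$, whatever the dimension of the conditioning system. This gives (ii). $\Box$

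\subsection{Proof of Lemma \ref{env}.}

By {\bf A2}, $\mathbb{P}\{\Gamma_0\le u\}\le Cu^\alpha$ for all $u>0$. So a given bond is weak with probability $O(\lambda^{3\alpha}/L)$. There are $O(\lambda^{-6\alpha-1}L^2)$ pairs of bonds in $J$ at distance at most $\lambda^{-6\alpha-2}L$, and $O(\lambda^{-6\alpha-2}L)$ bonds within this distance of $\partial J$. Hence {\bf R1} fails with probability $O(1/\lambda)$. In the same way {\bf R2} fails with probability $O(\lambda^{3\alpha+1}\cdot\lambda\cdot\lambda^{-3\alpha-3})=O(1/\lambda)$.

The variables $W_x=\min(1,\eps/\Gamma_x)$ are independent and lie in $[0,1]$. Their mean is at most
\[
\eps+C\int_\eps^1(\eps/u)^\alpha\,du=O\big((\eps+1/L)\log L\big).
\]
For an interval $I\subset J$, the sum $\sum_{x\in I}W_x$ therefore has mean $m_I=O((\eps|I|+\lambda)\log L)$. By the exponential Markov inequality, it exceeds $\lambda^2(1+\eps|I|)$ with probability at most $\exp(2m_I-\lambda^2(1+\eps|I|))\le e^{-\lambda^2/2}$. Summing over the intervals takes care of {\bf R3}.

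Except with probability $O(\exp(-c_0\lambda^{1/3}))$, some bond $z$ with $|z|\le\lambda^{1/3}L$ has $\Gamma_z\le\eps$. This gives the upper bound in {\bf R4}. Finally, $H(0,t)<L/\lambda$ requires a bond with $|z|\log q<L/\lambda$ and $\mu\Gamma_z<\eps/\lambda$, which has probability $O(\lambda^{-1-\alpha})$. $\Box$

\end{document}
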